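\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfq}{\mathbf{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Harmonic cochains and the Weil representation]
{Harmonic Cochains and the Relative Lie Algebra Cohomology
of the Weil Representation}
\author{Claude}
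\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Millson and Ralston which
computes the relative Lie algebra cohomology of $\mathfrak{so}(n,1)$ with values
in the polynomial Fock model for $\Sp(2k,\R)\times\OO(n,1)$. The proof rests on
one sum-of-squares identity, valid for all $n$ and $k$. It requires no spectral
sequence, no regular sequence and no computation of the spaces of cochains. We
also recover the two theorems on $\mathfrak{so}(p,q)$ in Ralston's thesis, with
the hypotheses $k\ge pq$ and $p\ge kq$ weakened to $k\ge p+q-1$ and $p\ge k+q-1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $p,q,k$. Put $V=\R^{p,q}$ and $K=\SO(p)\times\SO(q)$, and
let $\cP_k$ be the ring of polynomials on $(V\otimes\C)^k$, regarded as the Fock
model of the Weil representation. Our subject is the cohomology
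$H^\ell(\mathfrak{so}(p,q),K;\cP_k)$ studied in Ralston's thesis \cite{R}. Our
principal aim is a simple proof of the main theorem of that thesis, which is
Theorem \ref{main} below.

\subsection{Results for $\SO(p,q)$ when $k$ or $p$ is large}

The quadratic polynomials $q_{\alpha\mu}$, the form $\vol$ and the
Kudla--Millson cocycle $\varphi_{kq}$ are defined in Section \ref{prelim}. We
write $I$ for the ideal of $\cP_k$ generated by the $q_{\alpha\mu}$.

\begin{thm}\label{largek}
For $k\ge p+q-1$,
\[
H^\ell(\mathfrak{so}(p,q),K;\cP_k)\cong
\begin{cases}
(\cP_k/I)^K\vol&\text{if }\ell=pq,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{largep}
For $p\ge k+q-1$, the group $H^\ell(\mathfrak{so}(p,q),K;\cP_k)$ is zero unless
$kq\le\ell\le pq$. The class of $\varphi_{kq}$ in degree $kq$ and the class of
$\vol$ in degree $pq$ are nonzero.
\end{thm}

\begin{rmk}
These statements are proved in \cite{R} for $k\ge pq$ and $p\ge kq$
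respectively. Our ranges contain those, since $ab\ge a+b-1$ for positive integers
$a,b$.
\end{rmk}

\subsection{Results for $\SO_0(n,1)$}\label{introrankone}

Now take $(p,q)=(n,1)$. A point of $(V\otimes\C)^k$ consists of vectors
$v_1,\dots,v_k\in\C^n$ and scalars $w_1,\dots,w_k$. With $(\ ,\ )$ the standard
bilinear form on $\C^n$, define the following elements and subrings of $\cP_k$:
\[
r_{ij}=(v_i,v_j),\qquad c_j=\sum_{i=1}^k r_{ij}w_i,\qquad
\cR_k=\C[r_{ij}],\qquad \cS_k=\cR_k[w_1,\dots,w_k].
\]
The generators $q_1,\dots,q_n$ of $I$ are the coordinates of the vector
$\bfq=\sum_i w_iv_i$.

\begin{thm}[\cite{BMR}, \cite{R}]\label{main}
Write $H^\ell=H^\ell(\mathfrak{so}(n,1),\SO(n);\cP_k)$.
\begin{enumerate}
\item For $k<n$,
\[
H^\ell\cong
\begin{cases}
\cR_k\varphi_k&\text{if }\ell=k,\\
\cS_k/(c_1,\dots,c_k)\,\vol&\text{if }\ell=n,\\
0&\text{otherwise.}
\end{cases}
\]
\item For $k=n$,
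\[
H^\ell\cong
\begin{cases}
\cR_k\varphi_k\oplus\cS_k/(c_1,\dots,c_k)\,\vol&\text{if }\ell=n,\\
0&\text{otherwise.}
\end{cases}
\]
\item For $k>n$,
\[
H^\ell\cong
\begin{cases}
\big(\cP_k/(q_1,\dots,q_n)\big)^K\vol&\text{if }\ell=n,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

The isomorphisms are explicit. We will show that each class has a unique
representative which is harmonic in the sense of Definition \ref{harmonic}. The
elements of $\cR_k\varphi_k$ are such representatives, and in degree $n$ the
isomorphism reduces the harmonic representative modulo $I$.

\subsection{Outline of the proof}

The part of the differential $d$ which raises polynomial degree is, up to sign, a
Koszul differential $Q$. In Section \ref{prelim} we introduce its adjoint $Q^*$.
In Section \ref{leadingsection} we show that the cochains killed by $Q$ and $Q^*$
represent the cohomology of $d$, provided they are $d$-closed. Section
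\ref{pqsection} treats $\SO(p,q)$ and is not needed for Theorem \ref{main}. In
Section \ref{n1section} we write $QQ^*+Q^*Q$, for $\SO_0(n,1)$, as a sum of three
nonnegative operators. The first shows that harmonic cochains are $d$-closed. The
other two force a harmonic cochain of degree less than $n$ to be a multiple of
$\varphi_k$. The only theorem quoted in the proof of Theorem \ref{main} is Weyl's
First Main Theorem for the orthogonal group.

\subsection{Motivation and earlier work}

These groups are of interest because the theta distribution maps them to the
cohomology of arithmetic quotients of the symmetric space of $\SO_0(p,q)$. Kudla
and Millson \cite{KM} showed that $\varphi_{kq}$ produces in this way the
Poincar\'e duals of the special cycles.

The only earlier proof of Theorem \ref{main} that we know is that of \cite{BMR}
and \cite{R}. It constructs the spectral sequence of the filtration by polynomial
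degree and proves its convergence. For small $k$ it then finds bases for all the
spaces of cochains, using results of Howe \cite{Ho} and Kashiwara and Vergne
\cite{KV}, splits the complex in two, and computes the differential on each
summand. Together with the case of large $k$ this gives three Koszul complexes,
each of which is shown to come from a regular sequence. We keep from that work
the idea of comparing $d$ with $Q$. Proposition \ref{leading} is an elementary
substitute for the spectral sequence, and Proposition \ref{identity} removes the
need for the bases and the regular sequences.

The use of an algebraic Laplacian to compute Lie algebra cohomology goes back to
Kostant \cite{Ko}; see \cite{HPR} for unitary modules of Hermitian groups.
Proposition \ref{identity} is a formula of this kind, which we check directly.
The Koszul homology of the $q_{\alpha\mu}$ has been determined by other methods
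by Sam, Snowden and Weyman \cite{SSW}; we do not use their results. The dimension
count in Section \ref{pqsection} is a standard one for varieties of complexes,
see \cite{DS}.

\section{Preliminaries}\label{prelim}

\subsection{The relative Lie algebra complex in the Fock model}

Indices run over $1\le\alpha,\beta\le p$, \ $p+1\le\mu\le p+q$ and
$1\le i,j\le k$. We have $\cP_k=\C[z_{\alpha i},z_{\mu i}]$, and $K$ acts on
$\cP_k$ by linear substitution. Let $\mathfrak p$ be the complexified noncompact
part of $\mathfrak{so}(p,q)$. The $K$-module
$\mathfrak p^*\cong\C^p\otimes\C^q$ has the standard basis $\omega_{\alpha\mu}$,
and $\vol=\omega_{1,p+1}\wedge\dots\wedge\omega_{p,p+q}$ is $K$-invariant. Let
$A_{\alpha\mu}$ be left exterior multiplication by $\omega_{\alpha\mu}$, and put
\[
q_{\alpha\mu}=\sum_i z_{\alpha i}z_{\mu i},\qquad
\Delta_{\alpha\mu}=\sum_i\frac{\partial^2}{\partial z_{\alpha i}\,\partial z_{\mu i}},
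\qquad Q=\sum_{\alpha,\mu}A_{\alpha\mu}q_{\alpha\mu}.
\]
The complex $C$ whose cohomology we want is (see \cite{KM} and
\cite[Chapter 2]{R})
\begin{equation}\label{defd}
C^\ell=\big({\textstyle\bigwedge^\ell}\mathfrak p^*\otimes\cP_k\big)^K,\qquad
d=\sum_{\alpha,\mu}A_{\alpha\mu}\Delta_{\alpha\mu}-Q .
\end{equation}
The first term of $d$ lowers polynomial degree by two. The operator $Q$ raises it
by two, and $Q^2=0$. The cochain of Kudla and Millson is
\begin{equation}\label{defphi}
\varphi_{kq}=\bigwedge_{i}\bigwedge_{\mu}
\Big(\sum_\alpha z_{\alpha i}\,\omega_{\alpha\mu}\Big)\in C^{kq}.
\end{equation}
It is nonzero for $k\le p$, as one sees by setting
$z_{\alpha i}=\delta_{\alpha i}$.

\subsection{Harmonic cochains}

Give $\bigwedge^\bullet\mathfrak p^*\otimes\cP_k$ the Fock inner product. This is
the Hermitian inner product for which the monomials $z^a\omega_J$ are orthogonal
and $\|z^a\omega_J\|^2=a!$, in multi-index notation. Multiplication by a variable
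is adjoint to differentiation in that variable, and $A_{\alpha\mu}^*$ is interior
multiplication. Hence
\[
q_{\alpha\mu}^*=\Delta_{\alpha\mu},\qquad
Q^*=\sum_{\alpha,\mu}A_{\alpha\mu}^*\Delta_{\alpha\mu}.
\]
The group $K$ acts unitarily and commutes with $Q$, so both $Q$ and $Q^*$
preserve $C$.

\begin{defn}\label{harmonic}
A cochain $\eta\in C^\ell$ is \emph{harmonic} if $Q\eta=Q^*\eta=0$. The space of
these cochains is denoted $\cH^\ell$. It is graded by polynomial degree.
\end{defn}

\begin{lem}\label{hodge}\hfill
\begin{enumerate}
\item The kernel of $Q$ on $C^\ell$ is $\cH^\ell\oplus QC^{\ell-1}$.
\item Reduction modulo $I$ is an isomorphism $\cH^{pq}\to(\cP_k/I)^K\vol$.
\end{enumerate}
\end{lem}

\begin{proof}
We may work in one polynomial degree at a time, where all spaces are finite
dimensional. In $C^\ell$, the kernel of $Q^*$ is the orthogonal complement of
$QC^{\ell-1}$. Since $QC^{\ell-1}\subset\ker Q$, we get (1). A cochain $f\,\vol$
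is harmonic exactly when all $\Delta_{\alpha\mu}f$ vanish, that is, when
$f\in I^\perp$. Taking $K$-invariants in $I^\perp\cong\cP_k/I$ gives (2).
\end{proof}

\section{From harmonic cochains to cohomology}\label{leadingsection}

\begin{prop}\label{leading}
Assume $d\cH^\ell=0$. If $\psi\in C^\ell$ and $d\psi$ is harmonic, then
$\psi\in\cH^\ell+dC^{\ell-1}$. In particular $d\psi=0$.
\end{prop}

\begin{proof}
We use induction on the polynomial degree $m$ of $\psi$, starting from $\psi=0$.
Let $\psi_m$ be the homogeneous part of $\psi$ of degree $m$. The part of $d\psi$
of degree $m+2$ is $-Q\psi_m$. It is harmonic and lies in the image of $Q$, so it
is zero by Lemma \ref{hodge}(1). By the same lemma $\psi_m=\eta+Q\xi$, where
$\eta\in\cH^\ell$ and $\xi\in C^{\ell-1}$ are homogeneous of degrees $m$ and
$m-2$. The cochain $\psi-\eta+d\xi$ has the same differential as $\psi$ and has
degree less than $m$. The induction hypothesis applies to it.
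\end{proof}

\begin{cor}\label{represent}
If $d$ vanishes on $\cH^{\ell-1}$ and on $\cH^\ell$, then $\eta\mapsto[\eta]$ is
an isomorphism $\cH^\ell\to H^\ell(C)$.
\end{cor}

\begin{proof}
The proposition in degree $\ell$, applied to cocycles, gives surjectivity. In
degree $\ell-1$ it says that a harmonic coboundary in $C^\ell$ is zero.
\end{proof}

\begin{rmk}
The induction never raises polynomial degree, so the harmonic representative has
the least degree in its class. Thus the corollary also identifies the graded
space $\cH^\ell$ with the associated graded of $H^\ell(C)$, which is the object
computed by the spectral sequence of \cite{R}.
\end{rmk}

\section{The cohomology of $\SO(p,q)$ when $k$ or $p$ is large}\label{pqsection}

In this section we prove Theorems \ref{largek} and \ref{largep}. We use the
following standard fact, see \cite[Theorem 17.4 and Section 18.2]{E}. If the
common zero set of finitely many complex polynomials is nonempty and has
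codimension at least $c$, then their Koszul complex over the polynomial ring has
no cohomology in degrees less than $c$.

\begin{lem}\label{codim}
If $k\ge p+q-1$, then $\cH^\ell=0$ for $\ell<pq$. If $p\ge k+q-1$, then
$\cH^\ell=0$ for $\ell<kq$.
\end{lem}

\begin{proof}
The complex $(\bigwedge^\bullet\mathfrak p^*\otimes\cP_k,Q)$ is the Koszul
complex of the $q_{\alpha\mu}$. Their zero set consists of the pairs of matrices
$Z_+=(z_{\alpha i})$ and $Z_-=(z_{\mu i})$ with $Z_+Z_-^t=0$. For
$0\le s\le\min(k,q)$, the matrices $Z_-$ of rank $s$ have codimension
$(q-s)(k-s)$, and each imposes $ps$ independent linear conditions on $Z_+$. The
corresponding part of the zero set therefore has codimension
\[
(q-s)(k-s)+ps\;=\;pq+(q-s)(k-p-s)\;=\;kq+s(p-k-q+s).
\]
This is at least $pq$ when $k\ge p+q-1$, and at least $kq$ when $p\ge k+q-1$. So
in the stated degrees every $\eta\in\cH^\ell$ has the form $Q\xi$, and then
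$\|\eta\|^2=\langle\xi,Q^*\eta\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largek}]
By Lemma \ref{codim}, nonzero harmonic cochains occur only in the top degree,
where $d=0$. Apply Corollary \ref{represent} and Lemma \ref{hodge}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{largep}]
The vanishing for $\ell<kq$ follows from Lemma \ref{codim} and Corollary
\ref{represent}, and $C^\ell=0$ for $\ell>pq$.

Since $Q$ is exterior multiplication by
$\sum_{i,\mu}z_{\mu i}\big(\sum_\alpha z_{\alpha i}\omega_{\alpha\mu}\big)$, it
kills $\varphi_{kq}$. So does each $\Delta_{\alpha\mu}$, because $\varphi_{kq}$
does not involve the $z_{\mu i}$. Thus $\varphi_{kq}$ is a nonzero harmonic
cocycle. As $\cH^{kq-1}=0$, Proposition \ref{leading} shows that it is not exact.

For the top degree we use an invariant functional, as in \cite{R}. Let
$E(f)=\int f(x)e^{-|x|^2/2}\,dx$, the integral being over $\R^{k(p+q)}$ with its
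Euclidean norm. Two integrations by parts give
$E(\Delta_{\alpha\mu}f)=E(q_{\alpha\mu}f)$. Hence $E(g)=0$ whenever $g\,\vol$ is
exact. Since $E(1)\neq0$, the form $\vol$ is not exact.
\end{proof}

\section{The cohomology of $\SO_0(n,1)$}\label{n1section}

In this section we prove Theorem \ref{main}. We take $(p,q)=(n,1)$ and omit the
index $\mu=n+1$. In the notation of Subsection \ref{introrankone},
$v_i=(z_{1i},\dots,z_{ni})$ and $w_i=z_{n+1,i}$. Equation \eqref{defphi} becomes
\[
\varphi_k=\varphi_1^{(1)}\wedge\dots\wedge\varphi_1^{(k)},\qquad
\varphi_1^{(i)}=\sum_\alpha z_{\alpha i}\,\omega_\alpha .
\]
The group $\OO(n)$ acts on the $v_i$ and fixes the $w_i$.

We will use the First Main Theorem, \cite[Theorem 2.9.A]{W}: an
$\OO(n)$-invariant polynomial in any number of vectors is a polynomial in their
inner products, and a polynomial which transforms by the determinant character is
a linear combination, with $\OO(n)$-invariant coefficients, of the $n\times n$
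determinants formed from the vectors. In particular, with
$D=\det(v_1,\dots,v_n)$,
\begin{equation}\label{FMT}
\cP_k^K=\cS_k\quad\text{for }k<n,\qquad\qquad \cP_n^K=\cS_n\oplus\cS_nD .
\end{equation}

\subsection{A formula for $QQ^*+Q^*Q$}

\begin{prop}\label{identity}
For every $\eta\in C^\ell$,
\begin{equation}\label{squares}
\|Q\eta\|^2+\|Q^*\eta\|^2
=\sum_{\alpha}\|\Delta_\alpha\eta\|^2
+\sum_{i}\|\varphi_1^{(i)}\wedge\eta\|^2
+(n-\ell)\sum_{i}\Big\|\frac{\partial\eta}{\partial w_i}\Big\|^2 .
\end{equation}
\end{prop}

\begin{proof}
The relation $A_\alpha A_\beta^*+A_\beta^*A_\alpha=\delta_{\alpha\beta}$ gives
\[
QQ^*+Q^*Q=\sum_\alpha q_\alpha\Delta_\alpha
+\sum_{\alpha,\beta}A_\beta^*A_\alpha\,[\Delta_\beta,q_\alpha].
\]
By the product rule,
\[
[\Delta_\beta,q_\alpha]
=\sum_i\frac{\partial}{\partial z_{\beta i}}\circ z_{\alpha i}
+\delta_{\alpha\beta}\sum_i w_i\frac{\partial}{\partial w_i}.
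\]
Let $B_i=\sum_\alpha A_\alpha z_{\alpha i}$ be exterior multiplication by
$\varphi_1^{(i)}$, so that
$B_i^*=\sum_\beta A_\beta^*\,\partial/\partial z_{\beta i}$. Since
$\sum_\alpha A_\alpha^*A_\alpha=n-\ell$ on $\ell$-forms, we obtain
\[
QQ^*+Q^*Q=\sum_\alpha q_\alpha\Delta_\alpha+\sum_iB_i^*B_i
+(n-\ell)\sum_i w_i\frac{\partial}{\partial w_i}.
\]
Apply this to $\eta$ and take the inner product with $\eta$.
\end{proof}

\begin{cor}\label{allharmonic}
For all $k$ and $\ell$, the map $\eta\mapsto[\eta]$ is an isomorphism
$\cH^\ell\to H^\ell(C)$.
\end{cor}

\begin{proof}
If $\eta$ is harmonic, then every $\Delta_\alpha\eta$ vanishes by
\eqref{squares}, so $d\eta=0$ by \eqref{defd}. Now use Corollary
\ref{represent}.
\end{proof}

\subsection{The computation of $\cH^\ell$ for $\ell<n$}

The right-hand side of \eqref{squares} vanishes on $\cR_k\varphi_k$. Hence
$\cR_k\varphi_k\subset\cH^k$ for every $k\le n$.

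\begin{prop}\label{low}
If $\ell<n$ and $\eta\in\cH^\ell$ is nonzero, then $\ell=k$ and
$\eta\in\cR_k\varphi_k$.
\end{prop}

\begin{proof}
By \eqref{squares}, $\eta$ does not involve the $w_i$, and
$\varphi_1^{(i)}\wedge\eta=0$ for all $i$. Identify $\mathfrak p^*$ with $\C^n$.
Then $\eta$ is an $\SO(n)$-equivariant polynomial map from $(\R^n)^k$ to
$\bigwedge^\ell\C^n$ such that
\[
v_i\wedge\eta(\bfv)=0\qquad\text{for all $i$ and all }\bfv=(v_1,\dots,v_k).
\]
The points $\bfv$ of maximal rank $m=\min(k,n)$ with $\eta(\bfv)\ne0$ are dense.
Fix one. Choose an orthonormal basis $u_1,\dots,u_n$ of $\R^n$ such that
$u_1,\dots,u_m$ have the same span as the $v_i$, and let
$u_J=\bigwedge_{a\in J}u_a$ occur in $\eta(\bfv)$ with nonzero coefficient.

Since $u_a\wedge\eta(\bfv)=0$ for $a\le m$, the set $J$ contains $1,\dots,m$.
Since $|J|=\ell<n$, we have $m=k<n$, and some index $b>k$ is missing from $J$. If
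$J$ contained an index $a>k$, the rotation which changes the signs of $u_a$ and
$u_b$ would fix $\bfv$, hence $\eta(\bfv)$, but would change the sign of the
coefficient of $u_J$. Therefore $J=\{1,\dots,k\}$. This shows that $\ell=k$ and
that $\eta(\bfv)$ is a multiple of $v_1\wedge\dots\wedge v_k=\varphi_k(\bfv)$.

Write $\eta=\sum\eta_L\omega_L$ and $\varphi_k=\sum f_L\omega_L$, so that the
$f_L$ are the $k\times k$ minors of $(z_{\alpha i})$. By density,
$\eta_Lf_M=\eta_Mf_L$ for all $L,M$. The minors are irreducible and pairwise
nonproportional, and there are at least two of them because $k<n$. Hence $f_L$
divides $\eta_L$, and $\eta=f\varphi_k$ for a polynomial $f(\bfv)$. As $\eta$ and
$\varphi_k$ are $K$-invariant, so is $f$. Thus $f\in\cR_k$ by \eqref{FMT}.
\end{proof}

\subsection{The computation of $\cH^n$}

Lemma \ref{hodge}(2) and averaging over $K$ give
\begin{equation}\label{top}
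\cH^n\cong(\cP_k/I)^K\vol=(\cP_k^K/I^K)\,\vol .
\end{equation}
It remains to find $I^K$ for $k\le n$. The vector $\bfq=\sum_iw_iv_i$ depends
$\OO(n)$-equivariantly on $\bfv$, so $I$ is stable under $\OO(n)$. For $k=n$ the
two summands in \eqref{FMT} are the eigenspaces of a reflection, and so $I^K$ is
the sum of its intersections with them.

\begin{lem}\label{ideal}\hfill
\begin{enumerate}
\item $I\cap\cS_k$ is the ideal $(c_1,\dots,c_k)$ of $\cS_k$.
\item If $k=n$, then $\cS_nD=\cR_nD\oplus(I\cap\cS_nD)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $c_j=(v_j,\bfq)\in I$. Conversely, let $f\in I\cap\cS_k$. Then
$f=F(\bfv,\bfw,\bfq)$ for a polynomial $F(\bfv,\bfw,u)$ which is linear in an
additional vector $u\in\C^n$. Since $f$ is invariant and $\bfq$ is equivariant,
we may replace $F$ by its average over $\OO(n)$. The First Main Theorem then
gives $F=\sum_js_j\,(v_j,u)$ with $s_j\in\cS_k$. Setting $u=\bfq$, we find
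$f=\sum_js_jc_j$.

(2) Replacing the column $v_i$ of $D$ by $\bfq$ shows that $w_iD\in I$, so the
two subspaces span $\cS_nD$. Their intersection is zero because every element of
$I$ vanishes at $\bfw=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{allharmonic}, $H^\ell\cong\cH^\ell$. For $\ell<n$, Proposition
\ref{low} shows that this is $\cR_k\varphi_k$ if $\ell=k$ and zero otherwise. For
$\ell=n$, Equation \eqref{top} gives statement (3). Substituting \eqref{FMT} and
Lemma \ref{ideal} into \eqref{top}, we get $\cS_k/(c_1,\dots,c_k)\,\vol$ for
$k<n$, and the additional summand $\cR_nD\,\vol$ for $k=n$. Since
$D\,\vol=\varphi_n$, statements (1) and (2) follow.
\end{proof}

\end{document}
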